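\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[hcentering, hscale=0.70, vscale=0.74]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm]{label=\textup{(\roman*)}}

\renewcommand{\leq}{\leqslant}
\newcommand{\defemph}[1]{\textbf{#1}}
\newcommand{\sym}[1]{\mathrm{S}_{#1}}
\newcommand{\iso}{\cong}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\enmo}{End}
\DeclareMathOperator{\BrCliff}{BrCliff}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Corestriction after restriction]
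      {Corestriction after restriction for algebras with group action: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16K50, Secondary 16W22}
\keywords{Brauer-Clifford group, equivariant Brauer group, corestriction,
          Azumaya algebras, splitting modules}

\begin{abstract}
  Ladisch proved that on equivariant Brauer groups, restriction to a subgroup
  of finite index $n$ followed by corestriction is the $n$-th power map.
  We give a short proof that needs no reduced trace, no Goldman element
  and no presentation of the symmetric group.
  It also shows that the two algebras in question become isomorphic
  after tensoring both with one fixed trivial algebra.
  The isomorphism is conjugation by a diagonal matrix.
\end{abstract}
\maketitle

\section{Introduction}
The equivariant Brauer group of Fröhlich and Wall~\cite{FW}
classifies Azumaya algebras with a group action.
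It includes Turull's Brauer-Clifford group~\cite{Turull},
which is used to keep track of Schur indices in the Clifford theory
of finite groups.
In order to reduce questions about this group to Sylow subgroups,
Ladisch~\cite{Ladisch} equipped it with a corestriction map.

Let a group $G$ act on a commutative ring $R$,
and let $H\leq G$ have finite index.
Tensor induction $A\mapsto A^{\otimes G}$ gives a homomorphism
\[ \Cores_H^G\colon \BrCliff(H,R)\to\BrCliff(G,R)
\]
of equivariant Brauer groups.
Ladisch's main result~\cite[Theorem~6.3]{Ladisch} is the formula
\[ \Cores_H^G(\Res_H^G[A])=[A]^{\abs{G:H}}
\]
for every Azumaya $G$-algebra $A$ over $R$.
The purpose of this note is to give a simpler proof in the same generality.
Thus $G$ may be infinite, $R$ is arbitrary,
and the rank of $A$ need not be constant.

Ladisch's proof is modeled on that of Tignol~\cite{Tignol} for fields.
It first shows that the reduced trace is equivariant,
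and deduces that $G$ fixes the Goldman element of $A\otimes_R A$.
Goldman's theorem, the Coxeter relations and a computation in a split algebra
then give a homomorphism from the symmetric group
to the $G$-fixed units of $A^{\otimes n}$, where $n=\abs{G:H}$.
Finally, this homomorphism is used to define a twisted module,
whose endomorphism algebra is identified with
$(A^{\otimes n})^{\mathrm{op}}\otimes_R(\Res_H^G A)^{\otimes G}$.

We keep the homomorphism, but construct and use it differently.
If $A=\enmo V$, then the permutations of the factors of $V^{\otimes n}$
are elements of $A^{\otimes n}$,
and these elements \emph{do not depend on the choice of $V$}.
This one observation shows both that they descend to an arbitrary Azumaya algebra
and that $G$ fixes them.
There are no relations to verify, since they are permutations from the start.
Placing them on the diagonal of a matrix,
we get a unit that conjugates one $G$-action into the other.
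The only structure theorem we quote is that Azumaya algebras split over
a faithfully flat extension,
which is already needed to define the reduced trace.

We begin by recalling the definitions.
We then construct the permutation elements,
and prove the formula in the last section.

\section{Review of corestriction}
Throughout, $R$ is a commutative ring on which $G$ acts by automorphisms
$r\mapsto r^g$, the subgroup $H\leq G$ has finite index,
and $\Omega$ is the set of right cosets of $H$ in $G$.
Endomorphisms and permutations act from the right.
Tensor products are over $R$ unless we say otherwise.
A \defemph{progenerator} is a finitely generated, projective and faithful module.
For finitely many progenerators $P_i$ over any commutative ring,
the natural map
\begin{equation}\label{e:end}
  \bigotimes_i \enmo P_i \to \enmo\Big(\bigotimes_i P_i\Big)
\end{equation}
is an isomorphism, as one sees by localizing to make the $P_i$ free.

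We write $RG$ for the skew group ring.
An $RG$-module is thus an $R$-module with an additive $G$-action
satisfying $(vr)g=(vg)r^g$.
A \defemph{$G$-algebra over $R$} is an $R$-algebra with a $G$-action by
ring automorphisms satisfying $(ar)^g=a^gr^g$.
Tensor products carry the diagonal action.
If the $RG$-module $P$ is a progenerator over $R$,
then $\enmo_R P$, with the action $\alpha^g=g^{-1}\alpha g$,
is called a \defemph{trivial} $G$-algebra.
We call $A$ and $A'$ \defemph{equivalent} when
$A\otimes M\iso A'\otimes M'$ as $G$-algebras over $R$,
with $M$ and $M'$ trivial.
The classes of those $G$-algebras that are Azumaya over $R$
form the group $\BrCliff(G,R)$ under the tensor product.

For an $RH$-module $V$ and $\omega=Ht\in\Omega$, put
$V_\omega=V\otimes t\subseteq V\otimes_{RH}RG$.
The \defemph{tensor induced} module is
\[ V^{\otimes G}=\bigotimes_{\omega\in\Omega}V_\omega,
   \qquad\text{with}\qquad
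   \Big(\bigotimes_\omega v_\omega\Big)g=\bigotimes_\omega v_{\omega g^{-1}}g.
\]
If $A$ is an $H$-algebra over $R$, then the products
$(a\otimes t)(a'\otimes t)=aa'\otimes t$ on the $A_\omega$
turn $A^{\otimes G}$ into a $G$-algebra over $R$.

The following fact~\cite[Corollary~5.3]{Ladisch} serves only to express
the theorem in terms of classes.
We include the routine argument for completeness.

\begin{prop}\label{p:cores}
  The rule $\Cores_H^G[A]=[A^{\otimes G}]$ defines a homomorphism
  $\BrCliff(H,R)\to\BrCliff(G,R)$.
\end{prop}
\begin{proof}
  Since $vr\otimes t=(v\otimes t)r^t$, the $R$-module $V_{Ht}$ is the scalar
  extension of $V$ along $r\mapsto r^t$.
  Hence tensor induction preserves progenerators and Azumaya algebras.
  For the same reason, we have isomorphisms
  \begin{align*}
    A_\omega\otimes A'_\omega &\to (A\otimes A')_\omega, &
    (a\otimes t)\otimes(a'\otimes t)&\mapsto (a\otimes a')\otimes t,\\
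    (\enmo_R P)_\omega &\to \enmo_R(P_\omega), &
    \alpha\otimes t&\mapsto (p\otimes t\mapsto p\alpha\otimes t),
  \end{align*}
  for $H$-algebras $A$, $A'$ and a trivial $H$-algebra $\enmo_R P$.
  They do not depend on $t\in\omega$, because
  $(a\otimes a')^h=a^h\otimes (a')^h$ and $(p\alpha)h=(ph)\alpha^h$ for $h\in H$.
  Replacing $t$ by $tg$ shows that they are compatible with each $g\in G$.
  Tensoring over $\Omega$ and using~\eqref{e:end}, we get
  \[ A^{\otimes G}\otimes (A')^{\otimes G}\iso(A\otimes A')^{\otimes G}
     \quad\text{and}\quad
     (\enmo_R P)^{\otimes G}\iso\enmo_R(P^{\otimes G})
  \]
  as $G$-algebras.
  So the functor $(\,\cdot\,)^{\otimes G}$ preserves tensor products and
  trivial algebras, and therefore equivalence.
\end{proof}

\section{On splitting modules}
Let $A$ be an Azumaya $G$-algebra over $R$, and $S$ a commutative $R$-algebra.
A \defemph{splitting module over $S$} is an $(A\otimes S)$-module $V$
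which is an $S$-progenerator and for which
$A\otimes S\to\enmo_S V$ is bijective.
No action of $G$ on $S$ or $V$ is required.
Scalar extensions of splitting modules are splitting modules.
We use two standard facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{f:split}
  There is a splitting module over some faithfully flat $S$
  (see \cite[III.6]{KO} or \cite[III.5.1]{Knus}).
\item\label{f:descent}
  If $S$ is faithfully flat and $N$ is an $R$-module,
  then $N\to N\otimes S$ is injective,
  and its image is the set of elements on which the two natural maps
  $N\otimes S\to N\otimes S\otimes S$ agree
  (see \cite[Chapter~II]{KO} or \cite[Tag~023M]{Stacks}).
\end{enumerate}

Our first lemma is a familiar form of the Skolem-Noether theorem.

\begin{lemma}\label{l:local}
  Two splitting modules $V$ and $W$ over a local $R$-algebra $S$
  are isomorphic as $(A\otimes S)$-modules.
\end{lemma}
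\begin{proof}
  Both are $S$-free of rank $m$, where $m^2$ is the rank of $A\otimes S$.
  Choose a basis $v_1,\dotsc,v_m$ of $V$, with matrix units
  $e_{ij}\in A\otimes S$.
  The $m$ summands of $W=\bigoplus_i We_{ii}$ are projective and mutually
  isomorphic over $S$, so each is free of rank one.
  If $w$ generates $We_{11}$, then $v_i\mapsto we_{1i}$ is the required isomorphism.
\end{proof}

Let $B=A^{\otimes\Omega}$ be the tensor product of copies of $A$
indexed by $\Omega$, with the diagonal action $b\mapsto b^g$.
For a splitting module $V$ over $S$, we form $V^{\otimes\Omega}$ over $S$.
The algebra $B$ acts on $V^{\otimes\Omega}$ factor by factor,
and the symmetric group $\sym{\Omega}$ acts by
\[ \Big(\bigotimes_\omega v_\omega\Big)\pi=\bigotimes_\omega v_{\omega\pi^{-1}}.
\]

\begin{lemma}\label{l:perm}
  For each $\pi\in\sym{\Omega}$, there is a unique $\sigma(\pi)\in B$
  which acts as $\pi$ on $V^{\otimes\Omega}$ for every splitting module $V$.
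  Moreover,
  \begin{enumthm}
  \item\label{i:hom}
    $\sigma\colon\sym{\Omega}\to B^*$ is a group homomorphism,
  \item\label{i:conj}
    $\sigma(\pi)^{-1}\big(\bigotimes_\omega a_\omega\big)\sigma(\pi)
      =\bigotimes_\omega a_{\omega\pi^{-1}}$ for all $a_\omega\in A$,
  \item\label{i:fix}
    $\sigma(\pi)^g=\sigma(\pi)$ for all $g\in G$.
  \end{enumthm}
\end{lemma}
\begin{proof}
  If $V$ is a splitting module over $S$, then
  $B\otimes S=\enmo_S(V^{\otimes\Omega})$ by~\eqref{e:end}.
  So exactly one element $\pi_V\in B\otimes S$ acts as $\pi$.
  This element depends only on the isomorphism class of $V$,
  and its formation commutes with scalar extension.

  Now fix $V$ with $S$ faithfully flat, using~\ref{f:split},
  and let $W$ be a splitting module over any $T$.
  By Lemma~\ref{l:local}, $V$ and $W$ become isomorphic over the localization of
  $S\otimes T$ at each maximal ideal.
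  Equality of elements can be tested locally, so
  \begin{equation}\label{e:agree}
    \pi_V \text{ and } \pi_W \text{ have the same image in } B\otimes S\otimes T.
  \end{equation}
  Taking $(T,W)=(S,V)$, we see from~\ref{f:descent} that
  $\pi_V=\sigma(\pi)\otimes 1$ for a unique $\sigma(\pi)\in B$.
  For general $(T,W)$, the map $B\otimes T\to B\otimes S\otimes T$ is injective
  by~\ref{f:descent}, so \eqref{e:agree} gives $\pi_W=\sigma(\pi)\otimes1$.
  This proves the first assertion.

  As $B$ acts faithfully on $V^{\otimes\Omega}$, the rest can be checked there.
  Part~\ref{i:hom} holds because $\sym{\Omega}$ acts on $V^{\otimes\Omega}$.
  Both sides of~\ref{i:conj} send $\bigotimes_\omega v_\omega$ to
  $\bigotimes_\omega v_\omega a_{\omega\pi^{-1}}$.

  For~\ref{i:fix}, let $T$ be the ring $S$ with the $R$-algebra structure
  $r\mapsto r^g1_S$.
  Through the $S$-algebra isomorphism $A\otimes T\to A\otimes S$,
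  $a\otimes s\mapsto a^g\otimes s$,
  the module $V$ becomes a splitting module $W$ over $T$.
  Then $W^{\otimes\Omega}$ and $V^{\otimes\Omega}$ are the same $S$-module
  with the same action of $\sym{\Omega}$,
  and $b\in B$ acts on the first as $b^g$ acts on the second.
  Since $\sigma(\pi)$ acts as $\pi$ on $W^{\otimes\Omega}$,
  the element $\sigma(\pi)^g$ acts as $\pi$ on $V^{\otimes\Omega}$.
  Hence it equals $\sigma(\pi)$.
\end{proof}

A map with properties \ref{i:hom} and~\ref{i:conj} goes back to
Goldman~\cite[Proposition~IV.4.1]{KO} for two factors, and to
Haile~\cite[Lemma~1.1]{Haile} and Saltman~\cite[Theorem~2]{Saltman}
for any number of factors.
Property~\ref{i:fix} was added by Ladisch~\cite[Lemma~6.2]{Ladisch};
see also Procesi~\cite[\S~2.1]{Procesi} on the naturality of the Goldman element.
That these elements permute tensor factors in the split case is
well known~\cite[\S\S~3.A, 10.A]{KMRT}.
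Here we have taken this, for all splittings at once, as the definition.
The descent argument is the one classically used to define the reduced
characteristic polynomial~\cite[IV.2]{KO},
and a related Galois descent argument for division algebras appears in
Karoubi~\cite[\S~5]{Karoubi}.

\section{Corestriction of restricted algebras}
Write $\bar g$ for the permutation of $\Omega$ induced by $g\in G$,
and let $\Gamma=\{\bar g\mid g\in G\}$, a finite group.
Let $P$ be the free $R$-module with basis $(x_\pi)_{\pi\in\Gamma}$
and $G$-action $(x_\pi r)g=x_{\pi\bar g}\,r^g$.
Then $M=\enmo_R P$ is a trivial $G$-algebra.
Its diagonal matrix units $e_\pi$ satisfy $e_\pi^g=e_{\pi\bar g}$.

\begin{thm}\label{t:main}
  For every Azumaya $G$-algebra $A$ over $R$, we have
  \[ (\Res_H^G A)^{\otimes G}\otimes M\iso A^{\otimes\abs{G:H}}\otimes M
  \]
  as $G$-algebras over $R$.
  In particular, $(\Res_H^G A)^{\otimes G}$ is equivalent to
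  $A^{\otimes\abs{G:H}}$, and
  \[ \Cores_H^G(\Res_H^G[A])=[A]^{\abs{G:H}}
     \quad\text{in } \BrCliff(G,R).
  \]
\end{thm}
\begin{proof}
  Let $B=A^{\otimes\Omega}$ as above, let $C=(\Res_H^G A)^{\otimes G}$,
  and put $u_g=\sigma(\bar g)$.
  The $RG$-module map $A\otimes_{RH}RG\to A$, $a\otimes t\mapsto a^t$,
  restricts to an $R$-algebra isomorphism $A_\omega\to A$ for each $\omega$.
  This identifies $C$ with the $R$-algebra $B$, on which $g$ now acts by
  \[ b=\bigotimes_\omega a_\omega
     \;\longmapsto\;
     \bigotimes_\omega (a_{\omega g^{-1}})^g=u_g^{-1}b^gu_g,
  \]
  by Lemma~\ref{l:perm}\ref{i:conj}.
  Write $y\mapsto y^g$ for the action on $B\otimes M$,
  and abbreviate $u_g\otimes 1$ to $u_g$.
  Then $C\otimes M$ is the $R$-algebra $B\otimes M$ with the action
  $y\mapsto u_g^{-1}y^gu_g$.

  Consider the invertible diagonal matrix
  \[ d=\sum_{\pi\in\Gamma}\sigma(\pi)\otimes e_\pi\in B\otimes M.
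  \]
  By parts \ref{i:fix} and~\ref{i:hom} of Lemma~\ref{l:perm},
  \[ d^g=\sum_{\pi\in\Gamma}\sigma(\pi)\otimes e_{\pi\bar g}
        =\sum_{\pi\in\Gamma}\sigma(\pi\bar g^{-1})\otimes e_{\pi}
        =d\,u_g^{-1}.
  \]
  Hence $(dyd^{-1})^g=d\,(u_g^{-1}y^gu_g)\,d^{-1}$ for all $y$.
  This says that $y\mapsto dyd^{-1}$ is an isomorphism
  $C\otimes M\to B\otimes M$ of $G$-algebras over $R$.
  The remaining assertions follow since $M$ is trivial.
\end{proof}

The matrix $d$ is borrowed from the usual proof that the tensor product of a
representation with the regular representation is a multiple of the regular
representation (Fell's absorption principle).

We close with the reduction to Sylow subgroups that motivated the
formula~\cite[Corollary~6.5]{Ladisch}.

\begin{cor}
  Let $G$ be finite.
  A class in $\BrCliff(G,R)$ is trivial if, for each prime $p$,
  its restriction to some Sylow $p$-subgroup is trivial.
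\end{cor}
\begin{proof}
  By Theorem~\ref{t:main}, the order of the class divides the index of each of
  these subgroups, and no prime divides all these indices.
\end{proof}

\end{document}
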